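# The coherence theorem for duoidal categories and intercategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which diagrams built from associators, unitors and the four interchangers commute in every duoidal category. The morphisms of the free duoidal category are described explicitly, as relations between the leaves of two formulas, taken up to moves at the units. The union of the relations representing a morphism is a complete invariant, and equality can be decided in polynomial time. The same criterion holds for intercategories whose basic cells can be transported along the coherence isomorphisms of their edges, such as double spans, spans of cospans and true Gray categories. No interchanger is assumed invertible.

## Introduction

Grandis and Paré introduced intercategories in [GP1], and showed in [GP2] that they cover many of the three-dimensional structures in use. Basic cells have two compositions, related by four interchangers $\chi,\mu,\delta,\tau$ which need not be invertible. To calculate in such a structure one has to know when two composites of structural cubes are equal. The question is already there when all arrows are identities, that is, for the duoidal categories of Aguiar and Mahajan [AM].

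The answer is not "always". Román [R, §3.1.4] pointed out that this statement, which one might read into [AM, §6.2], is false. Several positive results are known. Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV] treat the case of a common unit. Došen and Petrić [DP] treat the case without units, and prove a restricted result for two units. Another restricted statement is recorded in [Z]. We deal here with arbitrary diagrams.

Write $\wedge,\top$ for the horizontal composition and identity, and $\vee,\bot$ for the vertical ones. Every structural morphism $f:S\to T$ determines a class of relations between the leaves of $S$ and those of $T$. We call their union the *saturation* of $f$. It plays the role of the graph in the theorem of Kelly and Mac Lane [KM]. We prove the following.

* The free duoidal category is the category of these classes of relations (Theorem 3.5).
* Two structural morphisms are equal if and only if they have the same saturation (Theorem 4.7). This can be decided in polynomial time (Theorem 4.8).
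* The same test decides which diagrams commute in all transportable intercategories (Theorem 5.2).

The relations are modelled on the additive proof nets of Hughes and van Glabbeek [HG]. The idea of rewiring at the units and then saturating is due to Heijltjes [H]. He used it for categories with finite products and coproducts, where Cockett and Santocanale [CS] had found a polynomial algorithm.

Those results do not apply to duoidal categories, which have no general projections or diagonals (see Example 3.7). Our relations satisfy an order condition, so one link can prevent another from moving, and the two halves of a morphism into $T_1\wedge T_2$ cannot be treated separately. Interference between units makes the coherence problem for $*$-autonomous categories PSPACE-complete [HH]. Section 4 shows that here it can be controlled.

We do not treat three or more lax directions. For intercategories that are not transportable, we do not claim that the criterion is sufficient.

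## 1. Preliminaries

### 1.1. Duoidal categories

A duoidal category has two monoidal structures $(\wedge,\top)$ and $(\vee,\bot)$, a natural transformation
$$\chi:(a\wedge b)\vee(c\wedge d)\to(a\vee c)\wedge(b\vee d),$$
and morphisms $\mu:\top\vee\top\to\top$, $\delta:\bot\to\bot\wedge\bot$, $\tau:\bot\to\top$. The axioms are as follows.

**(D1)** The two ways of using $\chi$ on a $3\times2$ array agree, as do the two ways on a $2\times3$ array.

**(D2)** The composites
$$(\top\wedge a)\vee(\top\wedge b)\to(\top\vee\top)\wedge(a\vee b)\to\top\wedge(a\vee b)\cong a\vee b,$$
$$a\wedge b\cong\bot\vee(a\wedge b)\to(\bot\wedge\bot)\vee(a\wedge b)\to(\bot\vee a)\wedge(\bot\vee b)$$
are given by unitors, and likewise with the unit on the other side.

**(D3)** $(\top,\mu,\tau)$ is a $\vee$-monoid and $(\bot,\delta,\tau)$ is a $\wedge$-comonoid.

These are the twelve conditions (21)–(32) of [GP1] in the one-object case. We use Mac Lane's theorem for each tensor without comment and usually omit associators. *Duality* means reversing arrows and exchanging $(\wedge,\top)$ with $(\vee,\bot)$.

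Let $\mathbf F$ be the free duoidal category on a set of variables. Its objects are the *formulas* built from variables, $\top$ and $\bot$.

### 1.2. Paths and cuts

We regard a formula as a tree, and subformulas and leaves as occurrences. An argument of a $\wedge$ is a *factor*, and an argument of a $\vee$ is a *summand*.

If $X\wedge Y$ is a subformula, with leaves $a\in X$ and $b\in Y$, we say that $a$ is *left of* $b$ and write $a\prec b$. If instead $X\vee Y$ is a subformula, $a$ is *above* $b$. These are strict partial orders, the horizontal and the vertical. Two distinct leaves are comparable in exactly one of them.

A *path* is a maximal horizontal chain and a *cut* is a maximal vertical chain. Thus a path of $X\wedge Y$ is the union of a path of $X$ and a path of $Y$, while a path of $X\vee Y$ is a path of either one. Cuts are dual. The *top path* consists of the leaves with nothing above them, and the *first cut* of those with nothing to their left. The bottom path and last cut are defined similarly.

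Deleting a proper subset of the leaves gives a formula with the induced orders. Its subformulas are the nonempty traces of the old ones. The following facts, and their duals, are immediate by induction.

**(P1)** A path and a cut meet in exactly one leaf. A set of leaves which meets every cut exactly once is a path. If a path meets a subformula $X$, it does so in a path of $X$, and this can be replaced by any other path of $X$.

**(P2)** If some leaves are marked, then either there is a path without marked leaves or there is a cut consisting of marked leaves.

**(P3)** Call a proper set $Z$ of leaves of $A$ *removable* if, at each $\vee$, both arguments or neither lie in $Z$. Equivalently, the maximal subformulas in $Z$ are factors. Then the paths of $A\setminus Z$ are the traces of the paths of $A$, and its cuts are the cuts of $A$ which miss $Z$.

For cuts, $c\le d$ means that on every path the leaf of $c$ is equal to or left of the leaf of $d$. The leaves lying right of some leaf of $c$ form a removable set. Deleting them gives a formula $A_{\le c}$. The formula $A_{\ge c}$ is defined symmetrically.

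## 2. Linkings

### 2.1. Linkings and their composition

For the moment we ignore the labels on the leaves.

**Definition 2.1.** A *linking* $R:A\to B$ is a set of pairs $(a,b)$ of leaves, called *links* with *source* $a$ and *target* $b$, such that:

**(L1)** for every path $\pi$ of $A$ and every cut $\gamma$ of $B$, exactly one link lies in $\pi\times\gamma$;

**(L2)** for links $(a,b)$ and $(a',b')$, if $a\prec a'$ then $b\prec b'$, and if $b$ is above $b'$ then $a$ is above $a'$.

The notion is self-dual. By (P1), the image $R(\pi)$ of a path is a path, and the inverse image of a cut is a cut. Each $b\in R(\pi)$ has a unique source in $\pi$. The first half of (L2) says that this defines a monotone map $R(\pi)\to\pi$.

By (P3), if $Z$ is removable then a linking $A\setminus Z\to B$ is the same as a linking $A\to B$ with no source in $Z$.

**Lemma 2.2.**

(a) *The relational composite of two linkings is a linking, and each of its links passes through a unique middle leaf.*

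(b) *The leaves of $A$ which are not sources of a linking $R:A\to B$ form a removable set.*

(c) *Let $(a,b)\in R$ and $a\in\pi$, and let $\gamma$ contain a leaf right of $b$. Then the link $(a',b')$ in $\pi\times\gamma$ has $b\prec b'$ and $a\preceq a'$.*

(d) *A linking $A_1\wedge A_2\to B_1\vee B_2$ has all its sources in one $A_i$ or all its targets in one $B_j$.*

*Proof.* (a) For composable $R$ and $M$, the path $R(\pi)$ meets the cut $M^{-1}(\gamma)$ exactly once. Condition (L2) clearly composes.

(b) Let $X,Y$ be the arguments of a $\vee$, and let $(a,b)$ be a link with $a\in Y$. Choose $\pi\ni a$ and $\gamma\ni b$, and replace the part of $\pi$ in $Y$ by a path of $X$. By (L1), the link for the new path and $\gamma$ cannot start in the common part. So it starts in $X$.

(c) Both $b$ and $b'$ lie on the path $R(\pi)$. If $b'\preceq b$, then $b'$ would be left of another leaf of $\gamma$. So $b\prec b'$, and monotonicity gives $a\preceq a'$.

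(d) A link from $A_1$ and a link from $A_2$ have horizontally comparable targets, which lie in the same $B_j$. ∎

### 2.2. Moves

Suppose that some leaves of $A$ and some leaves of $B$ are marked as *gates*. Two linkings $A\to B$ differ by a *move* at a gate if they have the same links apart from those incident with that gate. Moves generate an equivalence relation $\sim$.

A move from $R$ to $R'$ at a gate $b$ of $B$ is *monotone* if the source of $b$ moves weakly left on every path, or weakly right on every path.

**Lemma 2.3.** *Suppose $R$ and $R'$ agree except on links whose targets lie in a horizontal chain $C$ of gates. Then $R(\pi)=R'(\pi)$ for every path $\pi$, and $R,R'$ are connected by monotone moves.*

*Proof.* If the paths $R(\pi)$ and $R'(\pi)$ were different, some cut would meet them in different leaves. Both leaves would lie in $C$, which is impossible.

Let $s_\pi,s'_\pi:R(\pi)\to\pi$ be the two source maps. For an initial segment $D$ of $C$, put
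$$s^D_\pi(b)=\min(s_\pi b,s'_\pi b)\ \text{ for } b\in D,\qquad s^D_\pi(b)=s_\pi b\ \text{ otherwise.}$$
Let $R_D$ consist of all pairs $(s^D_\pi b,b)$. We show that it is a linking.

For (L1) we need that $s^D_\pi b=a$ implies $s^D_\rho b=a$ for every path $\rho\ni a$. Only $b\in D$ is in question. Say $a=s_\pi b\preceq s'_\pi b$. Then $s_\rho b=a$. We cannot have $s'_\rho b\prec a$, since $R'^{-1}(b)$ is a vertical chain containing $s'_\pi b$. So the minimum is $a$.

The map $s^D_\pi$ is monotone, because $D$ is initial and $s_\pi=s'_\pi$ off $C$. Finally, of two links with vertically comparable targets, at most one ends in $C$. So both belong to $R$ or both to $R'$, which gives the second half of (L2).

Now $R_\emptyset=R$, successive $R_D$ differ by a monotone move, and $R_C$ is symmetric in $R$ and $R'$. ∎

**Corollary 2.4.** *Let $R\sim R'$. If $M$ links gates only to gates, then $MR\sim MR'$. If in $N$ gates are linked only from gates, then $RN\sim R'N$.*

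*Proof.* Under $M$, a move at a source gate remains a move. A move at a target gate $b$ becomes a change confined to the horizontal chain of gates $M(b)$, so Lemma 2.3 applies. The second statement is dual. ∎

### 2.3. Nets

Order the labels by $\bot<x<\top$, with distinct variables incomparable.

**Definition 2.5.** A *net* $S\to T$ is a linking such that:

* the label of the source of each link is at most the label of its target;
* every variable leaf of $S$ or $T$ is linked to exactly one variable leaf.

The gates are the $\bot$-leaves of $S$ and the $\top$-leaves of $T$.

Moves take nets to nets, and nets compose. By Corollary 2.4 their equivalence classes form a category $\mathbf N$, whose objects are the formulas. Disjoint union of relations gives bifunctors $\wedge$ and $\vee$.

The associators and $\chi$ are given by the identity relation on leaves. The maps $\mu,\delta,\tau$ are given by the full relations. The unitors $X\wedge\top\to X$ and $X\to X\vee\bot$, and their mirror images, are given by the identity relation on $X$.

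The first unitor has a section, obtained by also linking the last cut of $X$ to $\top$. The other composite differs from the identity by a move at that $\top$. The same argument applies to the remaining unitors, so all are invertible in $\mathbf N$.

With the unitors oriented in this way, each naturality square and each axiom is an evident equality of relations. Thus $\mathbf N$ is duoidal, and there is a strict duoidal functor
$$G:\mathbf F\to\mathbf N$$
which is the identity on objects.

## 3. The free duoidal category

We construct an inverse to $G$, starting from the two extreme kinds of formula.

### 3.1. Formulas without variables

Call these *closed*. A morphism of $\mathbf F$ with closed domain passes only through closed formulas.

**Lemma 3.1.** *For closed $X$ there is exactly one morphism $\varepsilon:X\to\top$, and exactly one morphism $\eta:\bot\to X$.*

*Proof.* Define $\varepsilon_X$ recursively, using $1_\top$, $\tau$, the unitor $\top\wedge\top\to\top$, and $\mu$. We claim that $\varepsilon_Yf=\varepsilon_X$ for every $f:X\to Y$.

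It suffices to check the structural morphisms. By naturality we may take all their arguments to be $\top$. The claim then follows from Mac Lane's theorem for the constraints of $\wedge$, from (D3) for those of $\vee$ and for $\delta$, and from (D2) for $\chi$. For $\mu$ and $\tau$ it is the definition.

Taking $Y=\top$ gives uniqueness. The second statement is dual. ∎

### 3.2. Formulas without units

Call a morphism *regular* if it is built from associators and $\chi$ alone. The uniqueness in the next lemma is due to Došen and Petrić [DP, §11]. We include a proof since the existence argument nearly gives it.

**Lemma 3.2.** *Let $X,Y$ be formulas without units in which the same variables occur, once each. There is a regular morphism $X\to Y$ if and only if the identity relation is a linking. It is then unique.*

*Proof.* Necessity follows by applying $G$. For the rest we use induction on $Y$, the case of a variable being trivial.

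Let $Y=Y_1\vee Y_2$. By (L2), the variables of $Y_1$ lie above those of $Y_2$ in $X$. So $X=X_1\vee X_2$ up to associativity, and the identity relations $X_i\to Y_i$ are linkings. The same holds at every stage of a regular morphism $X\to Y$. No instance of $\chi$ can therefore involve both halves, and the induction hypothesis applies.

Let $Y=Y_1\wedge Y_2$. Colour the variables of $Y_1$ red and those of $Y_2$ blue. In $X$, no blue leaf is left of a red one. Lemma 2.2(b), applied to the two linkings $X\to Y_i$, shows that the arguments of each $\vee$ contain the same colours.

For any formula with both colours and these two properties, we define a regular morphism
$$\Delta:X\to X_{\rm red}\wedge X_{\rm blue}.$$
On a $\vee$ it is $\chi(\Delta\vee\Delta)$, which is independent of bracketing by (D1). In an iterated $\wedge$, at most one factor has both colours, and we apply $\Delta$ to that factor if there is one. The identity relations $X_{\rm red}\to Y_1$ and $X_{\rm blue}\to Y_2$ are linkings, so existence follows by induction.

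Every stage of a regular $f:X\to Y$ has the same two properties. For each step $g$ of $f$ we claim that
$$\Delta g=(g_1\wedge g_2)\Delta$$
with $g_1,g_2$ regular. By naturality we need only consider $g=\chi$ on a formula $(a\wedge b)\vee(c\wedge d)$ containing both colours. Here $a,c$ contain the same colours, and so do $b,d$. If $a,c$ are red and $b,d$ blue, then $g$ is $\Delta$. Otherwise one of the two pairs has both colours, and the equation is (D1).

Since $\Delta_Y=1$, we get $f=(f_1\wedge f_2)\Delta_X$. Uniqueness follows by induction. ∎

We also apply regular morphisms after substituting objects of $\mathbf F$ for the variables.

Let the leaves of a formula carry such objects $u_e$. An *expansion* is specified by:

* a removable set $Z$ of leaves carrying closed objects;
* for every other leaf, a morphism $u_e\to z_1\wedge\dots\wedge z_k$, with $k\ge1$.

The expansion applies these morphisms, sends each maximal subformula in $Z$ to $\top$ by $\varepsilon$, and removes those $\top$'s by unitors. The $z_i$ are the leaves of the result. By Lemma 3.1, a composite of expansions is an expansion. The dual notion is called a *contraction*.

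**Lemma 3.3.** *Let $\theta:X\to Y$ be regular and let $\ell$ be an expansion of $Y$. The same data define an expansion $\ell'$ of $X$, and $\ell\theta=\theta'\ell'$ with $\theta'$ regular.*

*Proof.* It suffices to treat one instance of $\chi$, on $(a\wedge b)\vee(c\wedge d)$. As $Z$ is removable in $Y$, it contains both or neither of $a,c$, and both or neither of $b,d$. So it is removable in $X$.

If none of the four is removed, the equation is naturality. If one pair is removed, it is naturality and (D2). If all are removed, it is Lemma 3.1. ∎

### 3.3. The morphism defined by a net

Let $R:S\to T$ be a net. Form $S^R$ by replacing each leaf of $S$ with the $\wedge$ of the links issuing from it, in the order of their targets, and deleting the unlinked leaves. Form $T_R$ dually.

A path of $S^R$ is the set of links issuing from a path of $S$. A cut of $T_R$ is the set of links ending in a cut of $T$. So the identity relation is a linking, and Lemma 3.2 gives a regular morphism $\theta_R:S^R\to T_R$.

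Put on the link $(a,b)$ the object
$$z(a,b)=\begin{cases}\bot&\text{if $a$ is labelled }\bot,\\ x&\text{if $a$ and $b$ are labelled }x,\\ \top&\text{otherwise.}\end{cases}$$

There is an expansion $s_R:S\to S^R$ which removes the unlinked leaves. At a linked leaf it is $\eta$ if the label is $\bot$, and a composite of unitors otherwise. Likewise there is a contraction $t_R:T_R\to T$. At a linked leaf it is $\varepsilon$ if the label is $\top$, and a composite of unitors otherwise. Define
$$[R]=t_R\,\theta_R\,s_R.$$

**Proposition 3.4.** *For nets $R:S\to T$ and $M:T\to U$ we have $[M][R]=[MR]$.*

*Proof.* We identify the links of $MR$ with triples $(a,b,c)$ and give them the objects $z(a,c)$.

If a subformula of $T$ contains a target of $R$, it contains a whole path of such targets. If it contains a source of $M$, it contains a whole cut of such sources. So if it contains both, it contains a leaf which is both. Call such subformulas *doubly linked*.

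Together with Lemma 2.2(b), this shows that the links $(a,b)$ with $M(b)$ empty form a removable set in $T_R$. Let $\ell$ be the expansion of $T_R$ which removes them and on the other links applies
$$z(a,b)\to\bigwedge_{c\in M(b)}z(a,c).$$
This map is $\eta$ if $a$ is labelled $\bot$, and is given by unitors otherwise.

Similarly let $r$ be the contraction onto $T^M$ with components
$$\bigvee_{a\in R^{-1}(b)}z(a,c)\to z(b,c).$$
This map is $\varepsilon$ if $z(b,c)=\top$, and is given by unitors otherwise.

Let $\theta$ be the regular morphism which at each doubly linked leaf $b$ is $\bigvee_a\bigwedge_c\to\bigwedge_c\bigvee_a$. We claim that
$$s_M\,t_R=r\,\theta\,\ell. \tag{1}$$

We prove this by induction on the doubly linked subformulas of $T$.

At a leaf labelled $\top$ or $\bot$, it follows from Lemma 3.1. At a variable leaf, all rows of the array $z(a,c)$ but one consist of $\bot$'s produced by $\eta$. By (D2), adjoining these rows and interchanging is the same as inserting $\bot$'s into each column by unitors. Then $r$ removes them again, and both sides of (1) are the same composite of unitors.

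At $X_1\wedge X_2$, both arguments contain targets of $R$. If both are doubly linked we use induction. If $X_2$, say, contains no source of $M$, then both sides remove it by a morphism to $\top$. These morphisms agree by Lemma 3.1, and induction applies to $X_1$. The case of $\vee$ is dual. This proves (1).

Now Lemma 3.3 and its dual give
$$[M][R]=t_M\,\theta_M\,r\,\theta\,\ell\,\theta_R\,s_R=(t_Mr')\,\theta''\,(\ell's_R),$$
with $\theta'':S^{MR}\to U_{MR}$ regular. By Lemma 3.2, $\theta''=\theta_{MR}$.

The expansion $\ell's_R$ removes the same leaves as $s_{MR}$. Their components agree at $\bot$-leaves by Lemma 3.1, and at the other leaves by Mac Lane's theorem. So they are equal. In the same way $t_Mr'=t_{MR}$. ∎

**Theorem 3.5.** *The functor $G:\mathbf F\to\mathbf N$ is an isomorphism. Thus the morphisms of the free duoidal category are the nets modulo moves.*

*Proof.* The assignment $R\mapsto[R]$ preserves composition and identities. It preserves both tensors by Lemma 3.2. Reading off the definition, it sends the nets given in §2.3 for the associators, unitors and interchangers to the corresponding morphisms of $\mathbf F$.

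We show that it respects moves. By Lemma 2.3, a move at a $\top$-leaf $b$ may be assumed monotone, say with the sources in $R$ weakly left of those in $R'$. Replace $b$ by $\top\wedge\top$. Link the first copy as in $R$ and the second as in $R'$. This gives a net $R''$: the source maps are monotone, and two links with vertically comparable targets both come from $R$ or both from $R'$.

We have $R=p_1R''$ and $R'=p_2R''$, where $p_1,p_2$ are the nets of the two unitors $\top\wedge\top\to\top$ in context. These unitors are equal in $\mathbf F$, so $[R]=[R']$. The dual argument handles $\bot$-leaves.

We therefore have a strict duoidal functor $\mathbf N\to\mathbf F$, and $[Gf]=f$ by freeness. For the other composite, there is only one linking from a leaf to a $\wedge$ of leaves, and dually. So $G(s_R)$ relates $a$ to the links issuing from it, $G(\theta_R)$ is the identity relation, and $G(t_R)$ relates each link to its target. Their composite is $R$. ∎

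### 3.4. Examples

If the variables of $S$ are distinct, $\bot$ does not occur in $S$, and $\top$ does not occur in $T$, there is at most one net $S\to T$. So all diagrams from $S$ to $T$ commute, whatever their intermediate vertices. In general things are more delicate.

**Example 3.6.** There are two nets $\top\to\top\vee\top$, and no move connects them. The same trouble can be hidden inside larger formulas, as in $x\vee\top\to x\vee\top\vee\top$.

**Example 3.7.** There are four nets $\bot\wedge x\to(\top\vee\top)\wedge x$. Besides $(x,x)$, each has one link, from either leaf to either $\top$. They are connected by moves, so there is one morphism.

With source $x\wedge\bot$, the order condition forbids links from $\bot$ to a $\top$. Two nets remain, and they are inequivalent. These two morphisms become equal whenever $\wedge$ and $\vee$ are product and coproduct.

**Example 3.8.** Consider nets $(\top\vee\top)\wedge\bot\to\top\vee\top$. The projection, which matches the $\top$'s in order, is alone in its class. The nets representing the morphism through $\bot$ use between them all six possible links. So a net can lie in the union of a class without belonging to that class.

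## 4. Saturation

In this section $A$ and $B$ are arbitrary formulas with gates, and labels play no role. The *saturation* $\operatorname{Sat}K$ of an equivalence class $K$ of linkings $A\to B$ is the union of its members. Despite Example 3.8, we will show that it determines $K$.

### 4.1. The closure of a linking

Let $\Sigma$ be any set of pairs of leaves. Call $(a,b)$ *horizontally clear* in $\Sigma$ if the following holds, together with its mirror image:

> for every path $\pi\ni a$ and every cut $\gamma$ containing a leaf right of $b$, some element of $\Sigma\cap(\pi\times\gamma)$ has source equal to $a$ or right of $a$.

Dually, $(a,b)$ is *vertically clear* if the following holds, together with its mirror image:

> for every cut $\gamma\ni b$ and every path $\pi$ containing a leaf below $a$, some element of $\Sigma\cap(\pi\times\gamma)$ has target equal to $b$ or below $b$.

We say that $\Sigma$ is *closed* if it obeys two rules.

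**(H)** Let $b$ be a gate, let $c$ be a cut of a subformula $X$ of $A$, and suppose $c\times\{b\}\subseteq\Sigma$. If $a\in X$ and $(a,b)$ is horizontally clear, then $(a,b)\in\Sigma$.

**(V)** Let $a$ be a gate, let $\omega$ be a path of a subformula $Y$ of $B$, and suppose $\{a\}\times\omega\subseteq\Sigma$. If $b\in Y$ and $(a,b)$ is vertically clear, then $(a,b)\in\Sigma$.

The premises are monotone in $\Sigma$, so each linking $R$ lies in a least closed set $\Sigma(R)$.

**Lemma 4.1.**

(a) *Every element of $\Sigma(R)$ is both horizontally and vertically clear in $\Sigma(R)$.*

(b) *Equivalent linkings have the same closure.*

*Proof.* (a) For the links of $R$, use Lemma 2.2(c) and its dual. A pair $(a,b)$ added by (H) is horizontally clear by assumption. To see that it is vertically clear, let $\pi$ contain a leaf below $a$, and let $\gamma\ni b$. If $\pi$ meets $X$, then an element of $c\times\{b\}$ lies in $\pi\times\gamma$. Otherwise $\pi$ contains a leaf below all of $X$, and we use the vertical clearness of an element of $c\times\{b\}$, known by induction. Rule (V) is dual.

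(b) By symmetry and duality it suffices to show that $R'\subseteq\Sigma(R)$ when $R,R'$ differ by a move at a gate $b$ of $B$. Let $(a,b)\in R'\setminus R$. It is horizontally clear in $R$, because the links of $R'$ supplied by Lemma 2.2(c) do not end at $b$.

Choose $\pi\ni a$. Since $R(\pi)=R'(\pi)$, there is $a_0\in\pi$ with $(a_0,b)\in R$. The least subformula $X$ containing $a$ and $a_0$ is a $\wedge$. Let $X_0$ be its argument containing $a_0$.

Replace the part of $\pi$ in $X_0$ by any path of $X_0$. The new path contains $a$, so it also contains an element of $R^{-1}(b)$. That element lies in $X_0$, since $R^{-1}(b)$ is a vertical chain containing $a_0$. By (P2), $R^{-1}(b)$ contains a cut of $X_0$. This is a cut of $X$, and (H) applies. ∎

We may thus write $\Sigma(K)$, and $\operatorname{Sat}K\subseteq\Sigma(K)$.

### 4.2. Moving links out of the way

The closure treats links one at a time. The next proposition says that extreme positions can be attained simultaneously, by an actual member of the class.

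A leaf $u$ of $B$ is *reached from the top* if $\Sigma(K)$ contains a pair whose source is on the top path of $A$ and whose target is $u$ or is below $u$. It is *reached from the bottom* if the mirror image holds.

**Proposition 4.2.** *Let $U$ be a set of leaves reached from the top, and $U'$ a set of leaves reached from the bottom. Suppose no leaf of $U'$ is above a leaf of $U$. Then $K$ has a member none of whose targets is above a leaf of $U$ or below a leaf of $U'$.*

*The dual statement, about sources and the first and last cuts of $B$, also holds.*

Say that a leaf $e$ of $A$ *covers* $B$ in $R$ if $R(e)$ is a path of $B$. The dual statement has the following consequence:
$$\text{if }\{e\}\times\omega\subseteq\Sigma(K)\text{ for a path $\omega$ of $B$, then $e$ covers $B$ in some member of }K. \tag{2}$$
Indeed, $\omega$ meets the first and last cuts, so we may take $U=U'=\{e\}$. In the resulting member, $e$ is the only source on any path through $e$.

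We prove the proposition by induction on the total number of leaves of $A$ and $B$. In Lemmas 4.4 and 4.6 we assume it, and hence (2), for smaller pairs.

### 4.3. When the target is a horizontal composite

The two halves of such a linking compete for the gates lying between them. The first lemma shows that they can share these gates.

**Lemma 4.3.** *Let $c_1\le c_2$ be cuts of $A$. There are a cut $\zeta$ with $c_1\le\zeta\le c_2$ and linkings*
$$N_1:A_{\le\zeta}\to A_{\le c_2},\qquad N_2:A_{\ge\zeta}\to A_{\ge c_1}$$
*in which gates are linked only from gates. The links of $N_1$ ending in $A_{\le\zeta}$, and those of $N_2$ ending in $A_{\ge\zeta}$, are the identity links.*

*Proof.* Let $W$ be the formula on the leaves common to $A_{\ge c_1}$ and $A_{\le c_2}$. Choose a cut $\zeta$ of $W$ recursively. At a $\vee$, enter both arguments. At a $\wedge$, enter an argument which has a cut of gates, if there is one, and either argument otherwise. Thus, if $\zeta$ meets a subformula of $W$ having a cut of gates, it meets it in gates only.

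Each maximal subformula $Z$ of $A_{\le c_2}$ outside $A_{\le\zeta}$ is contained in $W$. It occurs as $L\wedge Z$, where $\zeta\cap L$ is a cut of $L$. Choose a path $\omega_Z$ of $Z$, without gates if possible. Let $N_1$ consist of the identity links and all the sets $(\zeta\cap L)\times\omega_Z$.

This relation takes a path of $A_{\le\zeta}$ to a path of $A_{\le c_2}$ extending it, and links the new leaves from the last leaf of the old path. This gives (L1) and monotonicity. The second half of (L2) holds because each new link stays within its subformula $L\wedge Z$, and $\omega_Z$ is a horizontal chain.

If $\omega_Z$ contains a gate, then $Z$ has a cut of gates by (P2). So $\zeta\cap L$ consists of gates. The construction of $N_2$ is symmetric. ∎

For a linking $R$, let $\operatorname{first}R$ and $\operatorname{last}R$ be the inverse images of the first and last cuts. All sources lie between them. A linking $A\to B_1\wedge B_2$ is a pair of linkings $R_i:A\to B_i$ with $\operatorname{last}R_1\le\operatorname{first}R_2$.

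Let $K$ be a class of such linkings. Choose a member $(R_1,R_2)$ for which the interval from $c_1=\operatorname{last}R_1$ to $c_2=\operatorname{first}R_2$ is maximal. Let
$$K_1=\text{the class of }R_1:A_{\le c_2}\to B_1,\qquad K_2=\text{the class of }R_2:A_{\ge c_1}\to B_2.$$
Any member of $K_1$, paired with $R_2$, belongs to $K$. So does $R_1$ paired with any member of $K_2$.

**Lemma 4.4.**

(a) $\Sigma(K)\subseteq\Sigma(K_1)\cup\Sigma(K_2)$.

(b) *The cuts $c_1,c_2$ are determined by $\Sigma(K)$.*

(c) *For any $R_1'\in K_1$ and $R'_2\in K_2$, some member of $K$ has all its targets among those of $R'_1$ and $R'_2$.*

*Proof.* Let $U'$ be the set of sources of the pairs in $\Sigma(K_1)$ which end in the last cut of $B_1$. It contains $c_1$. The dual of Proposition 4.2, with $U$ empty, gives a member of $K_1$ having no source right of a leaf of $U'$. Its last cut of sources is at most $c_1$, hence equals $c_1$ by maximality. So no leaf of $U'$ is left of a leaf of $c_1$. Symmetrically:

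$(*)$ No pair of $\Sigma(K_2)$ ending in the first cut of $B_2$ has its source right of a leaf of $c_2$.

(a) We show that $\Sigma(K_1)\cup\Sigma(K_2)$ is closed. Suppose a rule produces $(a,b)$, say with $b\in B_1$.

If the rule is (H), apply horizontal clearness to the first cut of $B_2$. By $(*)$, $a$ lies in $A_{\le c_2}$. The trace of $X$ on $A_{\le c_2}$ still has $c$ as a cut. Since the paths of $A_{\le c_2}$ are traces of paths of $A$, the pair is horizontally clear in $\Sigma(K_1)$. Hence it belongs to $\Sigma(K_1)$.

If the rule is (V), replace $Y$ and $\omega$ by their intersections with $B_1$. The leaf $a$ is already a source in $\Sigma(K_1)$, and the rule applies there for the same reason.

(b) By (a) and $(*)$, the leaf of $c_2$ on a path $\pi$ is the rightmost leaf of $\pi$ related by $\Sigma(K)$ to the first cut of $B_2$. The same argument determines $c_1$.

(c) Take $\zeta,N_1,N_2$ from Lemma 4.3. By Corollary 2.4,
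$$R_1'N_1\sim R_1N_1=R_1\ \text{ on }A_{\le\zeta},\qquad R_2'N_2\sim R_2N_2=R_2\ \text{ on }A_{\ge\zeta}.$$
Any linking $A_{\le\zeta}\to B_1$ can be paired with any linking $A_{\ge\zeta}\to B_2$. So the two sequences of moves can be performed independently, and $(R_1'N_1,R_2'N_2)$ belongs to $K$. ∎

### 4.4. When the target is a vertical composite

Let $B=B_1\vee B_2$. There are two cases, according to whether some gate covers $B$ in some member of $K$.

First suppose that the gate $e$ covers $B$ in $R\in K$. Let $D$ be the largest subformula of $A$ which is reached from $e$ through $\wedge$-nodes only. The other leaves of $D$ are unlinked in $R$, by (L1).

If $D=A$, then $K$ contains $\{e\}\times\omega$ for every path $\omega$ of $B$. Otherwise $D$ is a summand. Let $D'$ be the other argument of its $\vee$, and put $A'=A\setminus D$. The paths of $A'$ are the paths of $A$ missing $D$, so $R$ restricts to a linking $R_0:A'\to B$. Let $K_0$ be its class.

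Define a linking $N:A\to A'$ by the identity links, together with links from $e$ to the path of $D'$ adjacent to $D$. This is the top path of $D'$ if $D$ is the upper argument, and the bottom path otherwise.

**Lemma 4.5.** *In this situation, with $D\ne A$:*

(a) *for each $R'\in K_0$, the linking $R'N$ belongs to $K$ and has the same targets as $R'$;*

(b) $\Sigma(K)\subseteq\Sigma(K_0)\cup(D\times B)$;

(c) *a leaf reached from the top or the bottom for $K$ is so for $K_0$.*

*Proof.* (a) The linkings $R$ and $R_0N$ differ by a move at $e$. Since $e$ is a gate, Corollary 2.4 applies to $N$.

(b) The right-hand side is closed. Indeed, a cut of a subformula not contained in $D$ remains a cut when $D$ is deleted, and the paths of $A'$ are paths of $A$ missing $D$. So an instance of either rule producing a pair with source in $A'$ restricts to an instance for $\Sigma(K_0)$.

(c) Let $(a,b)\in\Sigma(K)$, with $a$ on the top path of $A$. If $a\notin D$, then $a$ is on the top path of $A'$, and (b) applies. If $a\in D$, the top path of $A'$ meets $D'$, so it contains a leaf below $a$. By Lemma 4.1(a), $\Sigma(K)$ has a pair from that path whose target is $b$ or is below $b$. By (b) this pair lies in $\Sigma(K_0)$. The bottom is symmetric. ∎

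Now suppose that no gate covers $B$ in any member of $K$. Then the summand $B_i$ to which a path of $A$ is sent is the same in all members. A move at a target gate does not change the image of a path. A move at a source gate $e$ could change the summand only if all links from the path started at $e$, in which case $e$ would cover $B$.

Let $A^i$ be the formula on those leaves all of whose paths are sent to $B_i$. One of the two may be empty, and is then ignored. We claim that $A^1\vee A^2$ is obtained from $A$, up to bracketing, by deleting factors.

This is clear if all paths go to the same summand. Otherwise use induction on $A$. If $A$ is a $\wedge$, Lemma 2.2(d) puts all sources in one argument. The other argument misses $A^1$ and $A^2$, and we delete it. If $A$ is a $\vee$, then by (L2) its upper argument goes entirely to $B_1$, or its lower argument goes entirely to $B_2$. We continue with the other argument. This proves the claim.

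Thus a member of $K$ is a pair of linkings $A^i\to B_i$, on which moves act independently. So $K=K^1\times K^2$ for classes $K^i$ of such linkings.

**Lemma 4.6.** *In this situation, $\Sigma(K)\subseteq\Sigma(K^1)\cup\Sigma(K^2)$.*

*Proof.* We show that the union is closed. Clearness restricts to each half. For the paths of $A^i$ are the traces of the paths sent to $B_i$, these paths miss the other $A^j$, and the cuts of $B_i$ extend to cuts of $B$.

In rule (H), with $b\in B_i$, the cut $c$ lies in $A^i$. Every path through $X$ meets $c$, so $X$ lies in $A^i$. The rule is therefore an instance for $\Sigma(K^i)$.

In rule (V), with $a\in A^i$, the same is true unless $Y=B$. In that case $\omega$ is a path of $B_i$. By (2), applied to $K^i$, the gate $a$ covers $B_i$ in a member of $K^i$. It then covers $B$ in a member of $K$, which was excluded. ∎

### 4.5. The complete invariant

*Proof of Proposition 4.2.* By duality it suffices to prove the first statement, assuming both for smaller pairs. If $B$ is a leaf there is nothing to prove.

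Let $B=B_1\wedge B_2$. By Lemma 4.4(a), the sets $U\cap B_i$ and $U'\cap B_i$ satisfy the hypotheses for $K_i$. Choose suitable members of $K_1$ and $K_2$ by induction, and apply Lemma 4.4(c).

Let $B=B_1\vee B_2$, and suppose some gate $e$ covers $B$ in a member of $K$. If $D\ne A$, use induction with Lemma 4.5(a) and (c).

If $D=A$, we only need a path $\omega$ of $B$ with no leaf above a leaf of $U$ or below a leaf of $U'$. Construct it recursively, restricting $U$ and $U'$ as we go. At a $\wedge$, treat both arguments. At a $\vee$, enter the lower argument if it meets $U$, in which case the upper one misses $U'$. Otherwise enter the upper argument.

Finally, suppose that no gate covers $B$. If $A^1$ and $A^2$ are both nonempty, the top path goes to $B_1$ and the bottom path to $B_2$. By Lemma 4.6, $U$ lies in $B_1$ and is reached from the top for $K^1$. Likewise $U'$ lies in $B_2$ and is reached from the bottom for $K^2$. Choose the two halves independently by induction.

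If $A^2$ is empty, then $U\subseteq B_1$, and the leaves of $U'\cap B_2$ impose no condition. Apply induction to $K^1$ with $U$ and $U'\cap B_1$. The remaining case is symmetric. ∎

**Theorem 4.7.** *For classes $K,K'$ of linkings $A\to B$, the following are equivalent:*

(i) $K=K'$;

(ii) $\operatorname{Sat}K=\operatorname{Sat}K'$;

(iii) $\Sigma(K)=\Sigma(K')$.

*In particular, two parallel morphisms of the free duoidal category are equal if and only if they have the same saturation.*

*Proof.* If (ii) holds, the members of each class lie in the closure of the other, which gives (iii). We prove that (iii) implies (i) by induction on the number of leaves.

Let $B$ be a leaf. If it is a gate, there is only one class. If not, neither rule adds anything, so a linking is its own closure.

Let $B=B_1\wedge B_2$. Choose members $(R_1,R_2)\in K$ and $(R_1',R_2')\in K'$ as in §4.3. By Lemma 4.4(b) they have the same cuts $c_1,c_2$. By (iii) and Lemma 4.4(a), $R'_i\subseteq\Sigma(K_i)$ and $R_i\subseteq\Sigma(K_i')$. So these closures agree, and $K_i=K_i'$ by induction. Hence
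$$(R_1,R_2)\sim(R_1',R_2)\sim(R_1',R_2').$$

Let $B=B_1\vee B_2$, and suppose a gate $e$ covers $B$ in a member of one class. By (iii) and (2), it does so in a member of the other. If $D=A$, both classes contain $\{e\}\times\omega$. Otherwise Lemma 4.5(b) gives $\Sigma(K_0)=\Sigma(K_0')$, by the same mutual inclusion. So $K_0=K_0'$, and Lemma 4.5(a) supplies a common member of $K$ and $K'$.

If no gate covers $B$ in either class, Lemma 4.6 and (iii) show that both classes send the same paths to $B_1$. So they have the same $A^i$. The same lemma gives $\Sigma(K^i)=\Sigma(K'^i)$, and induction finishes the proof.

The last assertion follows from Theorem 3.5. ∎

### 4.6. The algorithm

Clearness refers to exponentially many paths and cuts, so we replace it by a stronger condition that is easy to test. Define the relation "$\Sigma$ *joins* $X$ to $Y$" inductively, by Whitman's rules for free lattices [W]:

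* a leaf $a$ is joined to a leaf $b$ if $(a,b)\in\Sigma$;
* $X_1\vee X_2$ is joined to $Y$ if both $X_i$ are, and $X_1\wedge X_2$ if one is;
* $X$ is joined to $Y_1\wedge Y_2$ if it is joined to both $Y_i$, and to $Y_1\vee Y_2$ if it is joined to one.

A linking joins its domain to its codomain, by induction using Lemma 2.2(d). If $\Sigma$ joins $X$ to $Y$, then it meets $\pi\times\gamma$ for every path $\pi$ of $X$ and cut $\gamma$ of $Y$.

**Theorem 4.8.** *Whether a formal diagram commutes in every duoidal category can be decided in time polynomial in the length of the expressions for its arrows.*

*Proof.* Nets for the arrows are computed by composing relations, so it remains to compare two nets $R$ and $R'$.

In (H), replace horizontal clearness by the following condition and its mirror image. The set $\Sigma$ must join the formula on $\{a':a\preceq a'\}$ to the formula on $\{b':b\prec b'\}$, unless the latter set is empty. Modify (V) dually, and let $\Sigma^0(R)$ be the resulting closure. The new premises imply the old ones, so $\Sigma^0(R)\subseteq\Sigma(R)$.

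The proof of Lemma 4.1(b) still works for $\Sigma^0$. Indeed, by Lemma 2.2(c), a linking containing $(a,b)$ restricts to a linking between the two formulas just named, and this restriction has no link ending at $b$. So $R\sim R'$ implies $\Sigma^0(R)=\Sigma^0(R')$.

Conversely, that equality gives $R'\subseteq\Sigma(R)$ and $R\subseteq\Sigma(R')$. Then $R\sim R'$ by Theorem 4.7.

With $n$ leaves in all, one test of joining takes $O(n^2)$ steps, by tabulating pairs of subformulas. There are at most $n^2$ candidate pairs in each round and at most $n^2$ rounds. So $\Sigma^0$ is computed in $O(n^6)$ steps. ∎

## 5. Intercategories

### 5.1. Formal diagrams

We now allow several objects. Start with a double graph, consisting of objects, horizontal edges, vertical edges and squares.

A *formal arrow* is a bracketed word in edges and identities. A *formal cell* is built from squares and identities $\mathrm{id}_v$, $\mathrm{Id}_h$ by horizontal and vertical composition. A *canonical cube* is built by the three compositions from:

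* identity cubes and the four interchangers;
* the associators and unitors, and their inverses;
* the cubes $\mathrm{id}_\psi$ and $\mathrm{Id}_\phi$, for coherence isomorphisms $\psi,\phi$ of formal arrows.

Forgetting the arrows turns a formal cell into a formula. The squares become variables, $\mathrm{id}$ becomes $\top$, and $\mathrm{Id}$ becomes $\bot$. A canonical cube becomes a morphism of $\mathbf F$, and so has a saturation.

**Definition 5.1.** An intercategory is *transportable* if, given a basic cell and isomorphisms out of its four edges built from associators, unitors and their inverses, there is an invertible cube out of that cell having these as faces.

The condition is trivial when the associators and unitors of arrows are identities. This is the case for duoidal categories and for the intercategories obtained from true Gray categories in [GP2]. It also holds for the double spans, spans of cospans and generalized spans of cospans of that paper, where an isomorphism of an edge is absorbed into the legs.

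**Theorem 5.2.** *For parallel canonical cubes $f,g:S\to T$, the following are equivalent:*

(i) *$f=g$ under every interpretation in a transportable intercategory;*

(ii) *$f=g$ under every interpretation in a duoidal category;*

(iii) *$f$ and $g$ have the same saturation.*

*These conditions can be decided in polynomial time.*

Clearly (i) implies (ii). Conditions (ii) and (iii) both say that $f=g$ in $\mathbf F$, by Theorem 4.7, and Theorem 4.8 decides this.

It remains to deduce (i). The difficulty is that a proof of $f=g$ in $\mathbf F$ might pass through formulas whose cells are not composable. The nets show that this cannot happen.

### 5.2. Proof when arrows compose strictly

Let the associators and unitors of arrows in $\mathsf A$ be identities. A formal cell lies over an $m\times n$ grid of squares, which degenerates to a string of edges if $m$ or $n$ is $0$. All the cells occurring in $f$ and $g$ lie over the same grid.

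A *measure* on a formula assigns to each leaf a width $w$ and a height $h$, both nonnegative integers, such that:

* every path has total width $n$, and every cut has total height $m$;
* $\top$ has width $0$, $\bot$ has height $0$, and variables have width and height $1$.

Each leaf then occupies a rectangle of the grid. Its abscissa is the total width of the leaves before it on any path through it, and its ordinate is defined dually. We require also that each variable occupy a position where that square stands.

The arguments of a $\wedge$ share a vertical side, and those of a $\vee$ share a horizontal side. So a measured formula denotes a basic cell of $\mathsf A$. The formulas occurring in $f$ and $g$ come with measures.

Now consider any factorization $S\to X\to T$ of $f$ in $\mathbf F$, represented by nets $R$ and $M$. Define
$$w_X(b)=\sum_{c\in M(b)}w_T(c),\qquad h_X(b)=\sum_{a\in R^{-1}(b)}h_S(a). \tag{3}$$

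The first sum depends only on the class of $M$. A move at a $\top$ changes only terms of width $0$. A move at a $\bot$ can affect only the sum at that leaf, and every path through the leaf has total width $n$ both before and after. Dually, the second sum depends only on the class of $R$. By Lemma 2.2(a), both constructions respect composition of nets.

The numbers (3) form a measure. Paths go to paths, and cuts pull back to cuts. A $\top$ is linked only to $\top$'s, and a variable only to its partner and to $\top$'s; the dual statements hold for $\bot$. A variable thus has the abscissa of its partner in $T$ and the ordinate of its partner in $S$. These partners occupy the same position, because $f$ preserves positions.

Each structural cube pulls back widths and pushes forward heights as in (3). So on the formulas occurring in $f$ and $g$, (3) returns the original measures.

Conversely, consider one structural morphism in context, between formulas whose measures are related in this way. The context and the arguments keep their measures, widths add under $\delta$, and heights add under $\mu$. For $\chi$, the fact that both sides are measured says that the four arguments form a $2\times2$ array. So the step denotes the corresponding structural cube of $\mathsf A$.

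A proof that $f=g$ in $\mathbf F$ is a chain of sequences of such steps from $S$ to $T$. Consecutive sequences differ by one instance of functoriality, naturality, invertibility or an axiom. Measure every formula by (3). A rewriting does not change the measures outside the rewritten segment or at its ends. So it is an instance of the corresponding law of intercategories, and $f=g$ in $\mathsf A$.

### 5.3. Proof in the transportable case

Let $\mathsf A$ be transportable. We construct an intercategory $\mathsf A'$ to which §5.2 applies.

Its horizontal and vertical arrows are lists of composable arrows of $\mathsf A$, composed by concatenation. Write $[p]$ for the composite of a list $p$ in a fixed bracketing. A basic cell of $\mathsf A'$ with boundary lists $p_1,\dots,p_4$ is a basic cell of $\mathsf A$ with edges $[p_1],\dots,[p_4]$. Its cubes are the cubes of $\mathsf A$ with identity faces between cells having the same boundary lists. Its transversal arrows and its horizontal and vertical cells are identities.

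To compose two basic cells of $\mathsf A'$, compose them in $\mathsf A$. Then transport the result, by a chosen invertible cube $t$, along the coherence isomorphisms to the standard edges. Cubes are composed by conjugating with these $t$. The identity cells are $\mathrm{id}_{[q]}$ and $\mathrm{Id}_{[p]}$.

Let $E$ be an expression, composable in $\mathsf A$, in cells of $\mathsf A'$ and identities. Let $E'$ be its value in $\mathsf A'$. We define an invertible cube $k_E:E\to E'$ whose faces are the coherence isomorphisms. It is the identity on a cell of $\mathsf A'$, and $\mathrm{id}_\psi$ or $\mathrm{Id}_\phi$ on an identity cell. On composites,
$$k_{E\wedge F}=t\,(k_E\wedge k_F),\qquad k_{E\vee F}=t\,(k_E\vee k_F).$$
These composites exist because the common faces agree by Mac Lane's theorem.

Define the structural cubes of $\mathsf A'$ by conjugating those of $\mathsf A$ with the $k$'s. Their faces are identities, again by Mac Lane's theorem. By functoriality and naturality, each canonical cube $u:E\to F$ and its counterpart $u'$ in $\mathsf A'$ satisfy
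$$u'=k_F\,u\,k_E^{-1}.$$
The axioms are equations between canonical cubes, so they hold in $\mathsf A'$.

An interpretation in $\mathsf A$ gives one in $\mathsf A'$, using lists of length one. By §5.2 we have $f'=g'$, and the last displayed equation gives $f=g$. This completes the proof of Theorem 5.2. ∎
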